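# A short proof that Property A and the Følner property characterize strong almost finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elek and Timár proved that a bounded degree graph is strongly almost finite if and only if it has Property A and is a Følner graph. We give a self-contained proof of about two pages. It replaces the Ornstein–Weiss type packing, the setwise Følner property and the marriage theorem by one explicit redistribution of vertices. It also loses nothing in the Følner constant: if a graph with Property A has an ε-Følner set in every ball of some fixed radius, then it has a randomized tiling by ε-Følner sets, with the same ε.

## 1. Introduction

Throughout, $G=(V,E)$ is a countable graph, not necessarily connected, with degrees at most $d$, where $d\ge1$. Distances, balls and diameters are taken in $G$.

For $F\subseteq V$, let $\partial F$ be the set of vertices of $F$ that have a neighbour outside $F$. A finite set $F$ is *$\varepsilon$-Følner* if $|\partial F|<\varepsilon|F|$. We use repeatedly that $\partial(A\cup B)\subseteq\partial A\cup\partial B$.

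A partition $\mathcal P$ of $V$ is *$R$-bounded* if its parts have diameter at most $R$, and *bounded* if this holds for some $R$. The part containing $x$ is written $\mathcal P(x)$. For a random partition, the events $\{\mathcal P(x)=\mathcal P(y)\}$ are required to be measurable, and the bound $R$ is deterministic.

We use the definitions of [ET1].

- $G$ has **Property A** if for every $\eta>0$ there are $\rho$ and probability measures $\theta_x$ supported in $B_\rho(x)$, for $x\in V$, such that $\|\theta_x-\theta_y\|_1<\eta$ whenever $x\sim y$.
- $G$ is **Følner** if for every $\varepsilon>0$ there is $r$ such that every ball of radius $r$ contains an $\varepsilon$-Følner set.
- $G$ is **strongly almost finite** if for every $\varepsilon>0$ there is a random bounded partition $\mathcal P$ of $V$ into $\varepsilon$-Følner sets such that $\Pr[x\in\partial\mathcal P(x)]<\varepsilon$ for all $x$.

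The main theorem of [ET1], obtained there by combining Theorems 3 and 4 with Proposition 4.1, is the following.

**Theorem 1 (Elek–Timár).** *$G$ is strongly almost finite if and only if it has Property A and is Følner.*

### Previous proofs

Theorem 1 extends the exact tiling theorem of Downarowicz, Huczek and Zhang for amenable groups [DHZ]. Their method is to build an Ornstein–Weiss quasitiling and then absorb the uncovered points using the marriage theorem. The proof in [ET1, §§2–6] follows this plan, in five stages.

1. Property A gives random separators, by way of uniform local amenability, local hyperfiniteness, weighted hyperfiniteness and convex duality.
2. A theorem on Følner functions upgrades the Følner property to the "setwise" Følner property. With stage 1, this gives random Følner packings.
3. An extremal argument gives a single packing that nearly covers every sufficiently invariant finite set.
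4. A fractional tiling at a larger scale verifies Hall's condition, and the marriage theorem completes the packing to a tiling.
5. The tiling is randomized.

In [ET2, Lemma 2.2], Elek and Timár obtain stage 1 by a direct random-ordering argument. The simplest earlier proof I know is that of [ET1] with this shortcut.

There are also recent Borel and topological results. Elek and Timár [ET3] prove that uniformly Borel amenable Følner graphs are Borel almost finite, and prove an analogue of Theorem 1 for minimal principal ample groupoids. They combine their earlier packing methods with the comparison method of Glasner and Liu [GL].

Grebík, Marks, Rozhoň and Shinko [GMRS, Theorem 5.7] show that Borel Følner tilings exist exactly when the space is setwise Følner and has Borel "Følner layerings". The idea of converting a layered decomposition into a tiling thus appears there, and that result is the closest in spirit to this note.

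### What is new

We prove the hard direction of Theorem 1 in a sharper form.

**Theorem 2.** *Let $G$ have Property A. Fix $\varepsilon>0$, and suppose that for some $r$ every ball of radius $r$ contains an $\varepsilon$-Følner set. Then for every $\delta>0$ there is a random bounded partition $\mathcal P$ of $V$ into $\varepsilon$-Følner sets such that $\Pr[x\in\partial\mathcal P(x)]<\delta$ for all $x$.*

The hypothesis concerns a single $\varepsilon$, the same as in the conclusion, and it is clearly necessary. The graph need not be amenable.

The main contribution is the proof. Stages 2–4 are replaced by the following argument. Property A gives a bounded partition whose cut edges can be oriented so that each part has few outgoing edges. A part can then have large boundary only if it has many incoming edges. Such a part keeps a Følner set that was reserved inside it in advance, and sends its other vertices backwards along the incoming edges. Every part receives few vertices, because it has few outgoing edges.

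The two lemmas in §2 adapt known ideas and are proved in full. Section 3 proves Theorems 1 and 2, and no result from the literature is used. Section 4 recovers the other equivalent conditions in Theorems 3 and 4 of [ET1]. Lemma 4 uses compactness, so we do not reprove the Borel or topological results of [ET3].

## 2. Two consequences of Property A

In this section $G$ has Property A, $\delta>0$, and $\mathcal C$ is a bounded partition of $V$. We call the parts of $\mathcal C$ *cells*. An edge is *cut* by a partition if its ends lie in different parts.

The first lemma is correlated sampling by exponential clocks, a standard device (see [BNS], [AS]). It is a variant of [ET2, Lemma 2.2].

**Lemma 3.** *There is a random bounded partition $\mathcal P$ of $V$ into unions of cells such that, at every vertex, the expected number of cut edges is less than $\delta$.*

*Proof.* Let $\mathcal C$ be $s$-bounded. Take $\theta$ and $\rho$ from Property A with $\eta=\delta/(d(2s+1))$. Choose a vertex $v$ in each cell, and put $\mu_x=\theta_v$ for all $x$ in that cell. Then $\mu_x$ is supported in $B_{\rho+s}(x)$. If $x\sim y$, the chosen vertices of their cells are at distance at most $2s+1$, so $\|\mu_x-\mu_y\|_1<\delta/d$.

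Let $(\xi_z)_{z\in V}$ be independent exponential random variables of rate 1. Label each vertex $x$ by the almost surely unique $z\in\operatorname{supp}\mu_x$ that minimizes $\xi_z/\mu_x(z)$. Let $\mathcal P$ be the partition by labels. Its parts are unions of cells and have diameter at most $2(\rho+s)$.

Fix $x\sim y$, and put $a=\min(\mu_x,\mu_y)$ and $b=\max(\mu_x,\mu_y)$. If $a(z)>0$, then $x$ and $y$ both get the label $z$ whenever

$$\xi_z/a(z)<\xi_w/b(w)\qquad\text{for all }w\in\operatorname{supp}b\setminus\{z\}.$$

The variables compared here are independent exponentials with rates $a(z)$ and $b(w)$. So this event has probability

$$\frac{a(z)}{a(z)+\sum_{w\ne z}b(w)}\ \ge\ \frac{a(z)}{\|b\|_1}.$$

Summing over $z$ and using $\|b\|_1\ge1$, we get

$$\Pr[xy\text{ is cut}]\le 1-\frac{\|a\|_1}{\|b\|_1}\le\|b\|_1-\|a\|_1=\|\mu_x-\mu_y\|_1<\frac\delta d .$$

Each vertex lies on at most $d$ edges. ∎

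The second lemma is the usual greedy peeling argument for uniform local amenability (see [BNŠWW] and [ET1, Proposition 2.3]). The only addition is that we record which end of each edge was removed first.

**Lemma 4.** *There are a bounded partition $\mathcal Q$ of $V$ into unions of cells, and an orientation of its cut edges, such that every part $T$ has at most $\delta|T|$ outgoing edges.*

*Proof.* Let $\mathcal P$ be the random partition of Lemma 3, and say it is $R$-bounded. Write $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. If $X$ is a nonempty finite union of cells, then

$$\mathbb E\sum_{P\in\mathcal P}e(P\cap X,\,X\setminus P)<\delta|X| .$$

The sets $P\cap X$ partition $X$. Hence, for some outcome, one of them, say $T$, satisfies $e(T,X\setminus T)<\delta|T|$. This $T$ is a nonempty union of cells and has diameter at most $R$.

Make $T$ a part, orient the edges between $T$ and $X\setminus T$ away from $T$, and repeat with $X\setminus T$ in place of $X$. This gives an $R$-bounded solution for the finite induced graph $G[X]$.

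Now exhaust $V$ by finite unions of cells $X_1\subseteq X_2\subseteq\cdots$, and take such a solution for each. Every vertex has finitely many possible parts, and every edge is either uncut or oriented in one of two ways. Along a diagonal subsequence, each of these choices is eventually constant. The limit is a solution for $G$, since the condition on a part involves only that part and its finitely many incident edges. ∎

## 3. Proofs of the theorems

### Proof of Theorem 2

**Step 1: reserve Følner sets.** Choose a maximal family of pairwise disjoint $\varepsilon$-Følner sets of diameter at most $2r$, and call them *cores*. By the hypothesis and maximality, every ball of radius $r$ meets a core. Attach each vertex outside the cores to one core within distance $r$. This gives a $4r$-bounded partition of $V$ into cells, each containing exactly one core. Let $M$ be an upper bound on the size of a cell.

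The ratio $|\partial K|/|K|$ takes finitely many values on cores $K$, so it has a maximum $\beta<\varepsilon$. Fix a positive integer $n$ with $\beta+3/n<\varepsilon$. For a finite union $T$ of cells, let $T^\circ$ be the union of the cores in $T$. Then

$$|T|\le M|T^\circ|,\qquad |\partial T^\circ|\le\beta|T^\circ|. \tag{1}$$

**Step 2: redistribute.** Apply Lemma 4 to these cells, with $1/(n^2M)$ in place of $\delta$. We get an $R$-bounded partition $\mathcal Q$, for some $R$, with oriented cut edges. Let $\operatorname{in}(T)$ and $\operatorname{out}(T)$ count the edges entering and leaving a part $T$, so that

$$\operatorname{out}(T)\le \frac{|T|}{n^2M}. \tag{2}$$

Call $T$ *light* if $\operatorname{in}(T)<|T|/n$, and *heavy* otherwise. The part $T$ keeps the set

$$S_T=\begin{cases}T&\text{if $T$ is light,}\\ T^\circ&\text{if $T$ is heavy.}\end{cases}$$

A light part has $|\partial T|\le\operatorname{in}(T)+\operatorname{out}(T)\le2|T|/n$. Together with (1), this shows that every part satisfies

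$$|T|\le M|S_T|,\qquad |\partial S_T|\le(\beta+2/n)|S_T|. \tag{3}$$

A heavy part $T$ has $|T|\le n\operatorname{in}(T)$. So we can assign each vertex of $T\setminus S_T$ to an edge entering $T$, with at most $n$ vertices per edge. Give each such vertex to the part from which its edge comes. All heavy parts do this simultaneously, and received vertices are never passed on.

For any part $T$, light or heavy, let $N_T$ be the set of vertices it receives. By (2) and (3),

$$|N_T|\le n\operatorname{out}(T)\le\frac{|T|}{nM}\le\frac{|S_T|}{n}.$$

Every vertex is either kept or given to exactly one part, so the sets $T'=S_T\cup N_T$ partition $V$. Every vertex of $T'$ is within distance $R+1$ of $T$, so $T'$ has diameter at most $3R+2$. Finally,

$$|\partial T'|\le|\partial S_T|+|N_T|\le(\beta+3/n)|S_T|<\varepsilon|T'| .$$

Thus the sets $T'$ form a bounded partition of $V$ into $\varepsilon$-Følner sets.

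**Step 3: randomize.** Apply Lemma 3 with the sets $T'$ as cells and with the given $\delta$. Each part of the resulting random bounded partition $\mathcal P$ is a finite disjoint union of $\varepsilon$-Følner sets, and hence is $\varepsilon$-Følner. A vertex $x$ lies in $\partial\mathcal P(x)$ only if some edge at $x$ is cut, which has probability less than $\delta$. ∎

### Proof of Theorem 1

If $G$ has Property A and is Følner, apply Theorem 2 for each $\varepsilon$, with $\delta=\varepsilon$.

The converse is the standard averaging argument. Let $\mathcal P$ be an $R$-bounded random partition witnessing strong almost finiteness for $\varepsilon$. Each ball $B_R(x)$ contains the $\varepsilon$-Følner set $\mathcal P(x)$. Write $u_H$ for the uniform probability measure on a finite set $H$, and put $\theta_x=\mathbb E\,u_{\mathcal P(x)}$. This measure is supported in $B_R(x)$, and for $x\sim y$,

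$$\|\theta_x-\theta_y\|_1\le2\Pr[\mathcal P(x)\ne\mathcal P(y)]\le2\Pr[x\in\partial\mathcal P(x)]<2\varepsilon .$$

As $\varepsilon$ is arbitrary, $G$ is Følner and has Property A. ∎

## 4. The other equivalent conditions

The conditions that serve as intermediate steps in [ET1] now follow quickly. For a finitely supported function $f$ on $V$, put

$$D(f)=\sum_{u\in V}\sum_{v\sim u}|f(u)-f(v)|.$$

**Corollary 5** ([ET1, Theorems 3 and 4]). *The following are equivalent.*

**(a)** *$G$ has Property A and is Følner.*

**(b)** *$G$ is strongly almost finite.*

**(c)** *$G$ has Property A and is setwise Følner: for every $\varepsilon>0$ there is $r$ such that every nonempty finite $L\subseteq V$ is contained in an $\varepsilon$-Følner subset of its $r$-neighbourhood.*

**(d)** *$G$ is strongly Følner hyperfinite: for every $\varepsilon>0$ there are $r$ and a random family of disjoint $\varepsilon$-Følner sets of diameter at most $r$ such that each vertex, with probability greater than $1-\varepsilon$, lies in $H\setminus\partial H$ for some member $H$.*

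**(e)** *$G$ is fractionally almost finite: for every $\varepsilon>0$ there are $r$ and weights $w(H)\ge0$ on the $\varepsilon$-Følner sets of diameter at most $r$ such that, for all $x$,*

$$c_x:=1-\sum_{H\ni x}w(H)\in[0,\varepsilon),\qquad\sum_{H:\,x\in\partial H}w(H)<\varepsilon .$$

**(f)** *$G$ has Følner Property A: for every $\eta>0$, the measures in the definition of Property A can be chosen so that also $D(\theta_x)<\eta$ for all $x$.*

*Proof.* (a)⇔(b) is Theorem 1. These two conditions imply (c): take a bounded partition into $\varepsilon$-Følner sets, and form the union of the parts meeting $L$. Taking $L=\{x\}$ gives (c)⇒(a).

(b)⇒(d) is immediate. For (d)⇒(e), let $w(H)$ be the probability that $H$ belongs to the family.

For (e)⇒(f), put $\theta_x=c_xu_{\{x\}}+\sum_{H\ni x}w(H)u_H$, as in [ET1]. This is a probability measure supported in $B_r(x)$. If $x\sim y$ and $H$ contains exactly one of $x,y$, then that vertex lies in $\partial H$. Hence $\|\theta_x-\theta_y\|_1<4\varepsilon$. Also $D(u_H)\le2d|\partial H|/|H|$ for every nonempty finite $H$, so $D(\theta_x)\le4d\varepsilon$. Now take $\varepsilon<\eta/(4d)$.

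For (f)⇒(a), consider the level sets $L_t=\{v:\theta_x(v)>t\}\subseteq B_\rho(x)$ for $t>0$. We have

$$\int_0^\infty|\partial L_t|\,dt\le\int_0^\infty e(L_t,V\setminus L_t)\,dt=\tfrac12D(\theta_x)<\eta=\eta\int_0^\infty|L_t|\,dt .$$

So some $L_t$ is $\eta$-Følner. ∎

**Remark on (d).** The definition printed in [ET1] asks only that each vertex be *covered* with probability greater than $1-\varepsilon$. A single deterministic Følner tiling meets that requirement, and [ET1, Example 2] gives a graph that has such tilings but lacks Property A. So the definition must be read with a boundary condition, as in (d). The proof of [ET1, Proposition 5.2] needs this reading. The printed condition does imply the Følner property, so together with Property A it is also equivalent to (a)–(f).

**Corollary 6** ([ET1, §7]). *Every Schreier graph of a finitely generated amenable group is strongly almost finite.*

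*Proof.* Let $\Gamma$ act on $V$ on the right, with finite symmetric generating set $\Sigma$. Given $\eta>0$, choose a finite $F\subseteq\Gamma$ with $|\sigma F\triangle F|<\eta|F|$ for all $\sigma\in\Sigma$. The probability measure $m=u_F*u_{F^{-1}}$ changes by less than $\eta$ in $\ell^1$ under left or right translation by any generator.

Let $\theta_x$ be the image of $m$ under $g\mapsto xg$. It is supported within a bounded distance of $x$, uniformly in $x$. Taking images does not increase $\ell^1$ distances, so $\|\theta_{x\sigma}-\theta_x\|_1<\eta$ and $D(\theta_x)\le|\Sigma|\eta$. Thus (f) holds. ∎

In a Cayley graph there are only finitely many sets of a given diameter up to translation. Corollary 6 therefore includes the existence of exact tilings of a finitely generated amenable group by translates of finitely many Følner sets [DHZ].
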